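\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\conc}{\mathcal{Q}}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The optimal bound for the concentration function of a sum of independent integer random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\conc(X)$ for the largest atom of a random variable $X$. Let $X_1,\dots,X_n$ be independent integer random variables with $\conc(X_i)\le\alpha_i$. Ju\v{s}kevi\v{c}ius conjectured that $\conc(X_1+\dots+X_n)$ is largest when each $X_i$ lives on an interval and all its atoms equal $\alpha_i$, except possibly a smaller one at an endpoint. Kurauskas proved this up to a factor $1+\delta$ when the variance of the extremal sum is sufficiently large.

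We prove the conjecture for all $n$ and all $\alpha_1,\dots,\alpha_n$. The result holds in a stronger majorization form, and also for summands in a separable Hilbert space. The proof is elementary. It extends the decomposition of a product of weighted chains into monotone paths, familiar from Sperner theory, to weights that are not log-concave.
\end{abstract}

\section{Introduction}

For a random variable $X$ and a positive integer $l$, let $\conc_l(X)$ be the largest probability that $X$ gives to a set of $l$ points, and put $\conc=\conc_1$. We use the same notation for finite measures and for lists of weights.

Suppose that $X_1,\dots,X_n$ are independent and $\conc(X_i)\le\alpha_i$. How large can $\conc(S_n)$ be, where $S_n=X_1+\dots+X_n$? When all $\alpha_i$ equal $\frac12$, this is essentially the Littlewood--Offord problem solved by Erd\H{o}s~\cite{erdos}.

For $\alpha\in(0,1]$ and $k=\lfloor\alpha^{-1}\rfloor$, let $\nu_\alpha$ be the law with mass $\alpha$ at each of $0,\dots,k-1$ and mass $1-k\alpha$ at $k$. Throughout, $Y_1,\dots,Y_n$ are independent with $Y_i\sim\nu_{\alpha_i}$. Ju\v{s}kevi\v{c}ius conjectured that the maximum is attained by one of the sums $\sum\pm Y_i$; see \cite[Conjecture~1.3]{kurauskas}. Kurauskas~\cite{kurauskas} proved this up to a factor $1+\delta$, provided that $\mathrm{Var}(\sum Y_i)$ exceeds a non-explicit threshold $V_0(\delta)$. We remove both the factor and the hypothesis.

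\begin{theorem}\label{thm.main}
Let $X_1,\dots,X_n$ be independent integer random variables with $\conc(X_i)\le\alpha_i\in(0,1]$. Then
\[
\conc(S_n)\le\max_{\varepsilon\in\{-1,1\}^n}\conc\Big(\sum_{i=1}^n\varepsilon_iY_i\Big).
\]
\end{theorem}

The variables $\varepsilon_iY_i$ satisfy the hypothesis, so the bound is attained. Theorem~\ref{thm.main} follows from the case $l=1$ of the next result.

\begin{theorem}\label{thm.major}
Under the same assumptions there is a probability vector $(p_\varepsilon)$ on $\{-1,1\}^n$ such that
\[
\conc_l(S_n)\le\sum_\varepsilon p_\varepsilon\,\conc_l\Big(\sum_{i=1}^n\varepsilon_iY_i\Big)\qquad\text{for all } l\ge1.
\]
\end{theorem}

By the majorization inequality for convex functions \cite{HLP}, the Shannon entropy and each R\'enyi entropy of $S_n$ is therefore also minimized by one of the sums $\sum\pm Y_i$.

\begin{corollary}\label{cor.hilbert}
Both theorems hold for independent random elements $X_1,\dots,X_n$ of a real separable Hilbert space.
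\end{corollary}

Several cases of Theorem~\ref{thm.main} were known. For integer values of $\alpha_i^{-1}$, see Leader and Radcliffe~\cite{LR} and Lev~\cite{lev}. The majorization theorem of Madiman, Wang and Woo~\cite{MWW} covers $\alpha_i^{-1}\in[1,2]\cup\Z$. Ju\v{s}kevi\v{c}ius and Kurauskas~\cite{JK} treated an even number of equal $\alpha_i$, and in \cite{kurauskas} this was extended to the case where each value occurs an even number of times. The best signs are hard to describe even for equal Bernoulli summands; see Singhal~\cite{singhal}. The related problem for concentration on intervals, which has different extremizers, was solved in~\cite{tj}.

The argument closest to ours is that of \cite{MWW}. It rests on the product theorem of Harper~\cite{harper} and of Hsieh and Kleitman~\cite{HK}, and applies when the atoms of each summand, read from left to right, form a log-concave list. A standard reduction leaves us with lists proportional to $(1,\dots,1,\theta,1,\dots,1)$, which are not log-concave when the small atom is in the interior. We attach to every positive list a family of log-concave \emph{models}, and show that the models can be controlled when such a summand is added.

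Part~I (Section~\ref{sec.main}) constructs the models and deduces the theorems from two lemmas. Lemma~\ref{lem.product}, a decomposition into paths, is proved in Part~II. Lemma~\ref{lem.domination}, which compares the models before and after an addition, is proved in Part~III. Parts II and III are independent of each other.

\section{Part I: Main proof}\label{sec.main}

\subsection{Definitions}

A \emph{sequence} is a finitely supported function $f:\Z\to[0,\infty)$. Put $Tf(x)=f(x-1)$ and $\langle f,g\rangle=\sum_xf(x)g(x)$. We use the likelihood ratio order:
\[
f\preceq g\quad\text{if}\quad f(x)g(y)\ge f(y)g(x)\ \text{ for all } x<y.
\]
A sequence is \emph{log-concave} if $f\preceq Tf$; this excludes internal zeros. We say that $f$ is \emph{dominated} by a finite set $\mathcal G$ of sequences if $\langle f,K\rangle\le\max_{g\in\mathcal G}\langle g,K\rangle$ for every unimodal sequence $K$.

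A \emph{chain} is a list $h=(h_0,\dots,h_N)$ of positive numbers, also viewed as a sequence. The chain of a finitely supported measure on $\mathbb R$ is the list of its atoms from left to right.

Let $M$ be a finite set, whose elements we call \emph{marks}. A \emph{state} is a pair $z=(t,B)$ with $t\in\Z$ and $B\subseteq M$. Its \emph{rank} is $|z|=t+|B|$. We write $z+e_0=(t+1,B)$, and $z+e_i=(t,B\cup\{i\})$ for a mark $i\notin B$. When functions of states are compared using $\preceq$, they are regarded as sequences in $t$.

\begin{definition}
A \emph{family} of length $N$ is a function $E\ge0$ on states, positive exactly on the ranks $0,\dots,N$, such that for $i\notin B$
\begin{equation}\label{eq.family}
E(z)=D_i(z)+P_i(z),\qquad E(z+e_i)=D_i(z)+P_i(z+e_0),
\end{equation}
where $D_i,P_i$ are non-zero sequences with $D_i\preceq P_i\preceq TD_i$. Its \emph{models} are the sequences $H_B(y)=E(y-|B|,B)$, $B\subseteq M$.
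\end{definition}

Set $P_0=E$, $D_0=0$ and $u(z)=\sum_{x\ge1}E(z-xe_0)$. Then $u(z+e_i)-u(z)=P_i(z)$. For states of rank $0,\dots,N$ define
\[
\sigma_i(z)=\frac{P_i(z)}{E(z)}=1-\frac{D_i(z)}{E(z)},\qquad
\rho_i(w)=\frac{P_i(w-e_i+e_0)}{E(w)}=1-\frac{D_i(w-e_i)}{E(w)},
\]
where $z$ omits $i$ and $w$ contains $i$. A state $z$ of rank $0,\dots,N$ is \emph{rising} if $E(z-e_0)\le E(z)$, and \emph{falling} if $E(z+e_0)\le E(z)$.

\begin{definition}
A \emph{path} is a list of states $(w_y)_{y\in\Z}$ with $|w_y|=y$, in which step $y$, from its \emph{entry} $w_{y-1}$ to its \emph{exit} $w_y$, is either $e_0$ (an \emph{ordinary} step) or $e_i$ for a mark $i$. All steps outside $1,\dots,N$ are ordinary. The \emph{weights} of the path are $\omega_y=u(w_{y+1})-u(w_y)$, $0\le y\le N$.
\end{definition}

If a path uses no mark, its weights form a model.

\subsection{Useful lemmas}

The following standard facts are justified in the Appendix. We often use them without comment.

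\begin{lemma}\label{lem.lr}
The relation $\preceq$ is transitive through a non-zero sequence, and it is preserved by non-negative linear combinations on either side. Convolution with a log-concave sequence preserves $\preceq$, log-concavity, unimodality and domination. If $f\preceq g$ are probability sequences, then:
\begin{enumerate}
\item[(a)] $\langle f,\phi\rangle\le\langle g,\phi\rangle$ for non-decreasing $\phi$;
\item[(b)] if $\phi$ is positive up to some point and negative after it, then $\langle g,\phi\rangle\ge0$ implies $\langle f,\phi\rangle\ge0$, and $\langle f,\phi\rangle\le0$ implies $\langle g,\phi\rangle\le0$.
\end{enumerate}
\end{lemma}

In a family, write $E=E(\cdot,B)$ and $E^+=E(\cdot,B\cup\{i\})$. Then \eqref{eq.family} gives
\begin{equation}\label{eq.order}
T^{-1}E\preceq T^{-1}P_i\preceq E^+\preceq D_i\preceq E\preceq P_i\preceq TE^+\preceq TD_i\preceq TE.
\end{equation}
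In particular $E$ is log-concave. If there are no marks, we include this in the definition of a family.

Write $z\le z'$ if $z'$ is reached from $z$ by moves $e_0$, $e_i$ and $e_0-e_i$. By \eqref{eq.order}, the sequence $x\mapsto E(z+xe_0)$ decreases in the order $\preceq$ as $z$ increases. So among states of rank $0,\dots,N$, being rising passes to smaller states, being falling passes to larger states, and every state is rising or falling. Also,
\begin{equation}\label{eq.rising}
z\text{ not falling}\Rightarrow z+e_i\text{ rising},\qquad z\text{ not rising}\Rightarrow z-e_i\text{ falling},
\end{equation}
because $z+e_i\le z+e_0$ and $z-e_i\ge z-e_0$.

\begin{lemma}\label{lem.major}
For the weights $\omega$ of any path there is a model $H$ with $\conc_l(\omega)\le\conc_l(H)$ for all $l$.
\end{lemma}

\begin{proof}
Exchanging a mark $i$ with an adjacent ordinary step changes two consecutive weights from
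\[
\big(D_i(z)+P_i(z),\ P_i(z+e_0)\big)\quad\text{to}\quad\big(P_i(z),\ D_i(z)+P_i(z+e_0)\big),
\]
or conversely. No $\conc_l$ decreases if $D_i(z)$ is moved to the larger of the two values of $P_i$.

Suppose that the entry of the first mark is rising. Since $E\preceq P_i$, we can move that mark to the left until it reaches step $0$. Otherwise the exit of the last mark is not rising. Since $T^{-1}P_i\preceq E^+$, we can then move that mark to the right until it reaches step $N+1$. In either case we obtain the weights of a path with one mark fewer, and we finish by induction.
\end{proof}

\subsection{The canonical family of a chain}

Let $h=(h_0,\dots,h_N)$ be a chain and $u_y=h_0+\dots+h_{y-1}$. Let $\psi$ be the least concave majorant of the points $(u_y,u_{y+1})$, $0\le y\le N$. It is strictly increasing. Call $y$ \emph{heavy} if its point is on the graph of $\psi$, and \emph{light} otherwise. The \emph{parameters} of $h$ are the numbers
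\[
\theta_y=\frac{h_y}{\psi(u_y)-u_y},\qquad \theta_y'=\frac{h_y}{u_{y+1}-\psi^{-1}(u_{y+1})}.
\]
They equal $1$ for heavy $y$ and lie in $(0,1)$ for light $y$.

The light indices will be our marks. For a mark $i$ put
\[
\gamma_i=1-\theta_i,\quad\gamma_i'=1-\theta_i',\quad\tau_i=\theta_i/\gamma_i,\quad\tau_i'=\theta_i'/\gamma_i',
\]
and let $t_i$ be the number of heavy indices before $i$. The heavy indices, which include $0$ and $N$, cut the graph of $\psi$ into $r$ \emph{segments} with slopes $q_1\ge\dots\ge q_r$. Mark $i$ lies under segment $t_i$.

For $I\subseteq M$, let $(\beta_i,\beta_i')$ be $(\theta_i,\theta_i')$ if $i\in I$ and $(\gamma_i,\gamma_i')$ otherwise. Let $g_I(0),\dots,g_I(r+|I|)$ list, in order, the numbers
\[
h_y\prod_{i\in M,\ i<y}\beta_i'\prod_{i\in M,\ i>y}\beta_i\qquad(y\text{ heavy or }y\in I).
\]
The \emph{canonical family} of $h$ is
\[
E(t,B)=\sum_{I\subseteq M}g_I(t+|I\cap B|),
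\]
where $P_i$ and $D_i$ are the sums over $I\ni i$ and over $I\not\ni i$ respectively.

Equations \eqref{eq.family} and the condition on the support are immediate. The path that takes each mark $i$ at $t=t_i$, in increasing order, has weights $h$. Collecting the terms that belong to each index $y$ also gives
\begin{equation}\label{eq.noise}
\langle H_B,K\rangle=\E\sum_{y=0}^Nh_y\,K\Big(y-\sum_{i\in M\setminus B,\ i<y}\zeta_i+\sum_{i\in B,\ i>y}\zeta_i\Big).
\end{equation}
Here the $\zeta_i\in\{0,1\}$ are independent, and $\pr(\zeta_i=0)$ equals $\theta_i$ for $i\in B$ and $\theta_i'$ for $i\notin B$.

Reversing $h$ exchanges primed and unprimed quantities and replaces $(t,B)$ by $(r-t,M\setminus B)$. We call this \emph{reflection}. Define
\[
\Delta_i(z)=P_i(z)-\theta_iE(z),\qquad \Delta_i'(w)=P_i(w-e_i+e_0)-\theta_i'E(w).
\]

\begin{lemma}\label{lem.canonical}
The canonical family is a family. Moreover:
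\begin{enumerate}
\item[(a)] $\Delta_i,\Delta_i'\ge0$, $\ TD_i\preceq\Delta_i$, and $T\Delta_i'(\cdot,B\cup\{i\})\preceq D_i(\cdot,B)$.
\item[(b)] If $s<i$, and $w$ contains $s$ but not $i$, then
\[
\Delta_s'(w+e_i)=\gamma_i\Delta_s'(w)+\theta_i\Delta_s'(w+e_0),\qquad
\Delta_i(w-e_s)=\gamma_s'\Delta_i(w)+\theta_s'\Delta_i(w-e_0).
\]
\item[(c)] If $B$ contains no mark larger than $i$, then $\Delta_i(t,B)=0$ for $t\le t_i$. If $B$ contains all marks smaller than $i$, then $\Delta_i'(t,B)=0$ for $t\ge t_i-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a_y=h_y/\theta_y$ and $a_y'=h_y/\theta_y'$. Under a segment of slope $q$ we have $a_{y+1}=qa_y'$, and $\gamma_ia_i=q\gamma_i'a_i'$ for each mark $i$. In particular $\tau_i'=q_{t_i}\tau_i$. The ratio of consecutive terms of $g_I$, coming from indices $y<y'$ under this segment, is
\[
\frac{a_{y'}}{a_y'}\prod_{y<i<y'}\frac{\gamma_i'}{\gamma_i}=\frac{a_{y'}}{a_y'}\prod_{y<i<y'}\frac{a_i}{a_{i+1}}=q.
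\]
So the successive ratios of $g_I$ are $q_1,\dots,q_r$ and the $q_{t_i}$, $i\in I$, in non-increasing order. For $i\notin I$ put $x_i=t_i+|I\cap[0,i)|$. It follows that
\begin{equation}\label{eq.insert}
g_{I\cup\{i\}}(x)=\max\{\tau_ig_I(x),\tau_i'g_I(x-1)\}=
\begin{cases}\tau_ig_I(x),&x\le x_i,\\ \tau_i'g_I(x-1),&x\ge x_i.\end{cases}
\end{equation}
This gives $\Delta_i,\Delta_i'\ge0$ and (c). It also shows that, for $s<i$, adding $i$ to $I$ multiplies $g_{I\cup\{s\}}(x+1)-\tau_s'g_I(x)$ by $\tau_i$. Summing over $I$ gives the first identity in (b). The second is its reflection.

For the rest of (a), fix $i\notin B$. List the segments and the marks other than $i$ by non-increasing slope, and call them \emph{links}. A term $g_I(x)$ of $D_i$ is specified by the links that are \emph{present} (all segments and the marks in $I$) and those that are \emph{passed} (the first $x$ present links).

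Write sequences as Laurent polynomials in $T$. Up to the constant $g_\emptyset(0)$, each term is then a product over the links:
\begin{itemize}
\item a segment of slope $q$ contributes $qT$ if passed, and $1$ otherwise;
\item a mark $j\notin B$ contributes $\tau_j'T$ if passed, $\tau_j$ if present but not passed, and $1$ if absent;
\item a mark $j\in B$ contributes $\tau_j'$, $\tau_jT^{-1}$ and $1$ in the same three cases.
\end{itemize}
For an interval $J$ of links, let $F_J$ be the sum of these products over all choices within $J$. Let $F_J^+$ be the part where every present link is passed, and $F_J^-$ the part where none is. Both $F_J^\pm$ are products of log-concave factors. We claim that $F_J^-\preceq F_J\preceq F_J^+$. This is clear for one link. If $y$ is the link following $J$, then
\[
F_{J\cup\{y\}}=(F_J-F_J^+)F_y^-+F_J^+F_y,
\]
and by induction both summands are $\preceq F_J^+F_y^+$. The other half of the claim is symmetric.

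Let $F$ be the sum for the whole list, and $L_y$ its part in which no link after $y$ is passed. Then
\[
L_y=F_{\le y}F^-_{>y}\preceq F^+_{\le y}F^-_{>y}\preceq F^+_{\le y}(F_{>y}-F^-_{>y})=F-L_y,
\]
so $L_y\preceq F$. By \eqref{eq.insert}, $T\Delta_i'$ arises from $D_i$ on multiplying each term by $\gamma_i'(\tau_i-\tau_i'/q)_+$, where $q$ is the slope of the last passed link ($q=\infty$ if there is none). This factor does not increase along the list, so $T\Delta_i'$ is a non-negative combination of the $L_y$. Hence $T\Delta_i'\preceq D_i$. By reflection, $TD_i\preceq\Delta_i$.

Finally, $D_i$ is a sum of the same form as $E$ with one mark fewer, so by induction on the number of marks we may assume that it is log-concave. Since
\[
P_i=\tau_iD_i+\Delta_i/\gamma_i=\tau_i'TD_i+T\Delta_i'/\gamma_i',
\]
we obtain $D_i\preceq P_i\preceq TD_i$. Then $E$ is log-concave by \eqref{eq.order}, which completes the induction.
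\end{proof}

\subsection{Adding one summand}

Fix $k\ge2$ and $\theta\in(0,1)$, and put $\gamma=1-\theta$. Let $C^+=(1,\dots,1,\theta)$ and $C^-=(\theta,1,\dots,1)$, both indexed by $0,\dots,k$.

Let $E$ be the canonical family of $h$. The \emph{extended family} has one new mark $\star$. It equals $E(\cdot,B)*C^+$ at $B$, and $E(\cdot,B)*T^{-1}C^-$ at $B\cup\{\star\}$. It is a family: we convolve the old $D_i,P_i$ in the same way, and take
\[
D_\star=\gamma E*\one_{[0,k-1]},\qquad P_\star=\theta E*\one_{[0,k]}.
\]
Its models are the sequences $H_B*C^\pm$. A path in it is \emph{proper} if it uses all marks, takes the old marks in increasing order, and takes each old mark $i$ at some $t\in[t_i-1,t_i+k-1]$. Its weights are positive, as $P_i\ge\theta_iE$ and $P_\star\ge\theta E$ in the extended family.

\begin{lemma}\label{lem.product}
Let $\mu,\mu'$ be measures on $\mathbb R$ with chains $h$ and $C$.
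\begin{enumerate}
\item[(a)] If $C$ is log-concave, then $\mu*\mu'$ is a convex combination of measures whose chains are weights of paths in the family $E*C$.
\item[(b)] Let $C$ consist of $a$ ones, then $\theta$, then $b$ ones, where $a,b\ge1$ and $a+b=k$. If all parameters of $h$ are at least $\theta$, then $\mu*\mu'$ is a convex combination of measures whose chains are weights of proper paths in the extended family.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem.domination}
Suppose that all parameters of $h$ are at least $\theta$, and let $\omega$ be the weights of a proper path in the extended family. Then all parameters of the chain $\omega$ are at least $\theta$. Moreover, each model of the canonical family of $\omega$ is dominated by the set of all $H_B*C^\pm$.
\end{lemma}

\subsection{Entry point: Proof of Theorem~\ref{thm.major}}

\begin{proof}[Proof of Theorem~\ref{thm.major}]
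Let $L$ be the number of atoms of $\sum Y_i$. Only $l\le L$ needs attention. Fix $c_1,\dots,c_L\ge0$ and put $\Phi=\sum_lc_l\conc_l$. By the minimax theorem it suffices to prove
\begin{equation}\label{eq.goal}
\Phi(S_n)\le\max_\varepsilon\Phi\Big(\sum\varepsilon_iY_i\Big).
\end{equation}

We begin with the usual reduction to extremal laws, as in \cite{JK}. Write $\Phi(S_n)=\E\phi(S_n)$, where $\phi=\sum c_l\one_{A_l}$ and $|A_l|=l$. The function $v\mapsto\E\phi(v+S_n-X_i)$ is non-negative and summable. Replace the law of $X_i$ by one with mass $\alpha_i$ at the $\lfloor\alpha_i^{-1}\rfloor$ points where this function is largest, and the remaining mass at the next best point. This does not decrease $\E\phi(S_n)$. Do so for each $i$ in turn.

Call a summand \emph{bad} if it has an atom smaller than $\alpha_i$ with other atoms on both sides. Every other summand has chain $\nu_{\alpha_i}$ or its reversal, which is log-concave. Number the bad summands $X_1,\dots,X_m$ so that the fractional parts of the $\alpha_i^{-1}$ do not increase. Let $\mathcal G_j$ be the set of convolutions of $\nu_{\alpha_1},\dots,\nu_{\alpha_j}$ in which any of the factors may be reversed.

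We claim that for $j\le m$ the law of $X_1+\dots+X_j$ is a convex combination of measures whose chains have two properties:
\begin{itemize}
\item every canonical model is dominated by $\mathcal G_j$;
\item every parameter is at least the fractional part of $\alpha_j^{-1}$.
\end{itemize}
We start from the chain $(1)$, whose parameters equal $1$. The inductive step is Lemma~\ref{lem.product}(b) followed by Lemma~\ref{lem.domination}, applied with $k+\theta=\alpha_j^{-1}$ and scaled by $\alpha_j$. This proves the claim.

A log-concave chain has no marks and is its own only model. By Lemma~\ref{lem.product}(a), the law of the sum of the remaining summands is therefore a convex combination of measures with one common log-concave chain $C$, the convolution of their chains.

Apply Lemma~\ref{lem.product}(a) once more, then the convexity of $\Phi$ and Lemma~\ref{lem.major}. We obtain $\Phi(S_n)\le\Phi(H*C)$ for a log-concave $H$ dominated by $\mathcal G_m$. As $H*C$ is unimodal, $\Phi(H*C)=\langle H*C,K\rangle$, where $K=\sum c_l\one_{I_l}$ for nested intervals $I_l$ of $l$ points. This $K$ is unimodal, so for some $g\in\mathcal G_m$
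\[
\Phi(H*C)\le\langle g*C,K\rangle\le\Phi(g*C).
\]
Since $g*C$ is a translate of the law of some $\sum\varepsilon_iY_i$, \eqref{eq.goal} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.hilbert}]
The reduction to extremal laws works unchanged and makes all supports finite. Now apply a linear functional that is injective on the support of the sum; compare Ushakov~\cite{ushakov}. The rest of the proof used only that the summands are real.
\end{proof}

\section{Part II: Proving Lemma~\ref{lem.product}}

Consider the grid whose columns are the atoms of $\mu$ and whose rows are the atoms of $\mu'$. The sum of the two locations increases strictly along every monotone lattice path. So it is enough to construct a random lattice path, with the weights of a path of the required kind written on its cells, such that the expected weight on each cell is the product of the two atoms. We call this expected weight the \emph{share} of the cell.

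We describe case (b), and obtain (a) on the way.

\subsection{The basic flow}

Number the rows $-a,\dots,b$, so that the small atom is in row $0$, and translate $C,C^\pm$ accordingly. Let $(w_y)$ be the path with weights $h$ in the canonical family. For column $y$ put
\[
f(x)=E(w_y+xe_0),\qquad g(x)=E(w_{y+1}+xe_0).
\]
Then $f=d+p$ and $g=d+T^{-1}p$, where $p(0)=h_y$. In a heavy column $d=0$. In the column of a mark $i$ we have $g\preceq d\preceq f$, and \eqref{eq.insert} gives
\begin{equation}\label{eq.shape}
p(x)=\tau_id(x)\ \ (x\le0),\qquad p(x)=\tau_i'd(x-1)\ \ (x\ge0).
\end{equation}

Edges of the grid carry a sign: $+$ before $\star$ is taken, and $-$ afterwards. In a light column they also carry a digit: $0$ before the mark of the column is taken, and $1$ afterwards. Edges entering that column have digit $0$, and edges leaving it have digit $1$. Define the states
\[
z(y,j,+)=w_y+(j+a)e_0,\qquad z(y,j,-)=w_y+(j+a-1)e_0+e_\star
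\]
of the extended family. An edge entering cell $(y,j)$ is given the state $z(y,j,\pm)$, unless it is a vertical edge with digit $1$, in which case it is given $z(y+1,j-1,\pm)$. The value of $u$ at $z(y,j,\pm)$ is
\[
u(f,j,\pm)=\sum_vC^\pm(v)\sum_{x<j-v}f(x).
\]

Crossing a cell is a step in the extended family provided that the label is unchanged, or exactly one of the changes $0\to1$ and $+\to-$ occurs. We call these transitions \emph{legal}. We shall put non-negative masses on labelled edges, forming a unit flow, so that at each cell the incoming masses can be sent to the outgoing ones by legal transitions. Such a flow defines a random path. The share of a cell is the sum of mass times $u$ over its outgoing edges, minus the same sum over its incoming edges.

Let $C_j=C^+$ for $j\le0$ and $C_j=C^-$ for $j\ge1$. For a log-concave $f$ with $f(-1)+f(0)>0$ define
\[
G_j(f)=\sum_vC_j(v)f(j-1-v),\qquad N_j(f)=\sum_{v\ge j}C_j(v)f(j-1-v).
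\]
Let $\Pi_j=N_j/G_j$ for $-a<j\le b$, and $\Pi_{-a}=1$, $\Pi_{b+1}=0$. Put also
\[
U=\sum_{x=-b}^{-1}f(x),\quad W=\sum_{x=0}^{a-1}f(x),\quad G=U+W,\quad U^*=\theta f(-b-1),\quad W^*=\theta f(a),
\]
\[
\pi=\frac UG,\quad c=\frac{W^*}{G+W^*},\quad \bar c=\frac{U^*}{G+U^*},\quad m=\pi c,\quad \bar m=(1-\pi)\bar c.
\]
Then $m=\pi-\Pi_1$ and $\bar m=\Pi_0-\pi$. A subscript $f$, $d$ or $g$ shows the sequence at which a quantity is evaluated. By Lemma~\ref{lem.lr}(a), $\Pi_j\ge\Pi_{j+1}$. For the same reason, as we pass from $f$ to $d$ to $g$, the quantities $\Pi_j,\pi,\bar c$ do not decrease, and $c$ does not increase.

The \emph{basic flow} is defined as follows.
\begin{itemize}
\item The edge entering the column in row $j\ne0$ has the sign of $C_j$ and mass $\Pi_j(f)-\Pi_{j+1}(f)$. In row $0$, the signs $+$ and $-$ have masses $\bar m_f$ and $m_f$.
\item The vertical edge into row $j$ has the sign of $C_j$ and mass $\Pi_j(g)-\Pi_j(f)$. In a light column, the part $\Pi_j(d)-\Pi_j(f)$ has digit $0$ and the rest has digit $1$.
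\end{itemize}
This is a unit flow from the bottom left corner to the top right corner.

To compute the shares, note that with the sign of $C_j$
\[
u(f,j,\pm)-u(f,j-1,\pm)=G_j(f),\qquad u(f,j,\pm)-u(g,j-1,\pm)=G_j(d),
\]
and that $u(f,0,+)-u(f,0,-)=\gamma G_f$. Summation by parts shows that the rows $j,\dots,b$ of the column have total share
\[
\sum_{v\ge j}N_v(g)-\sum_{v>j}N_v(f)-N_j(d)-\one_{j\le0}\,\gamma(U_g-U_f).
\]
So the share of row $j$ is
\[
N_j(T^{-1}p)-N_{j+1}(p)-\one_{j=0}\,\gamma\big(p(0)-p(-b)\big)=p(0)C(j),
\]
as required.

For a log-concave $C$, take all $C_j=C$ and omit the signs. The same computation applies and all transitions are legal. This proves (a).

In case (b), the basic flow may require both changes of label in one cell of row $0$. We now repair this.

\subsection{Correcting the flow}

Define
\[
\varphi=1-\frac{f(-1)\,W}{f(0)\sum_{x=-1}^{a-2}f(x)}\in[0,1],
\]
with $\varphi=0$ if $f(-1)f(0)=0$. Put
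\[
\ell=m\varphi,\qquad\kappa=\theta+\gamma\bar c,\qquad\lambda=(1-\kappa)\ell,\qquad\chi=\kappa\ell.
\]
Let $\delta=\ell_f-\ell_dG_d/G_f$ in a light column, and $\delta=\ell_f$ in a heavy one. The \emph{lower correction} adds the following masses.
\begin{itemize}
\item On the edges entering the column: $\lambda_f$ in row $-1$, $\chi_f$ in row $0$ with sign $+$, and $-\ell_f$ in row $0$ with sign $-$.
\item On the vertical edge into row $0$ of a light column: $\lambda_f-\lambda_d-\delta$ with label $0+$, $\delta$ with label $0-$, and $\lambda_d-\lambda_g$ with label $1+$.
\item On that edge in a heavy column: $\lambda_f-\lambda_g-\delta$ with sign $+$, and $\delta$ with sign $-$.
\end{itemize}
Mass is conserved. As $\lambda(G+U^*)=\gamma G\ell$, the total share of each column is unchanged. Only rows $-1$ and $0$ are affected, and the share of row $-1$ changes by
\[
\lambda_fG_0(f)-\lambda_dG_0(d)-\delta\gamma G_f=0,
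\]
where the middle term is absent in a heavy column. So all shares are preserved.

Reflection exchanges $a$ with $b$ and $f$ with $g$, maps $x$ to $-1-x$ and $j$ to $-j$, and flips signs and digits. A bar denotes the reflected quantity. We also add the reflection of the lower correction, which affects rows $0$ and $1$.

Since $\ell\le m$ and $\bar\ell\le\bar m$, horizontal masses remain non-negative. By symmetry, the only vertical masses to check are those entering row $0$.

Granting this, transitions outside row $0$ can be made legal. In row $j\ne0$ of a light column, the mass that changes digit is $\Pi_j(d)-\Pi_{j+1}(d)\ge0$, increased by $\lambda_d$ for $j=-1$ and by $\bar\lambda_d$ for $j=1$. The mass that changes sign in row $-1$ keeps digit $0$, and in row $1$ it keeps digit $1$.

Old marks are taken only with sign $+$ in rows $j\le0$, or with sign $-$ in rows $j\ge0$. Hence mark $i$ is taken at some $t\in[t_i,t_i+k-1]$. The last step is ordinary, because $\bar\varphi=0$ when $b=1$. So the resulting paths are proper.

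It remains to check, in each column, the vertical edge into row $0$ and the cell in row $0$. Log-concavity gives $f(a)(U+f(-b-1))\le f(a-1)(U+f(0))\le WG$, and therefore
\begin{equation}\label{eq.c}
c\le\frac W{G+f(-b-1)}\le1-\Pi_0\le1-\pi.
\end{equation}

\subsection{Heavy columns}

Here $g(x)=f(x+1)$ and $f(0)>0$. The basic mass entering row $0$ from below is
\[
v=\varphi^*\,\Pi_0(g)\big(1-\Pi_0(f)\big),\qquad \varphi^*=1-\frac{W_g(U_f+U_f^*)}{W_f(U_g+U_g^*)}.
\]
By log-concavity,
\[
\varphi^*\ge1-\frac{W_gf(-1)}{W_ff(0)}\ge\max(\varphi_f,\varphi_g).
\]
With \eqref{eq.c} this gives $v\ge\max(\ell_f,\ell_g)$. Since $\kappa_f\le\kappa_g$, the corrected mass $v-\kappa_f\ell_f-(1-\kappa_g)\ell_g$ is non-negative.

In the cell of row $0$, the mass that must change sign is $\pi_g-\pi_f-\ell_g-\bar\ell_f$. We show that it is non-negative. As $f(0)^2\ge f(-1)f(1)$,
\[
(1-\varphi_g)(1-\bar\varphi_f)\ge\frac{W_gU_f}{W_fU_g}=\frac{(1-\pi_g)\pi_f}{(1-\pi_f)\pi_g}.
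\]
Using \eqref{eq.c}, its reflection and the AM--GM inequality, we get
\begin{align*}
\ell_g+\bar\ell_f&\le\pi_g(1-\pi_g)\varphi_g+\pi_f(1-\pi_f)\bar\varphi_f\\
&\le\pi_g(1-\pi_g)+\pi_f(1-\pi_f)-2\pi_f(1-\pi_g)=(\pi_g-\pi_f)-(\pi_g-\pi_f)^2.
\end{align*}

\subsection{Light columns}

Let $i$ be the mark of the column and $q=d(0)/d(-1)=\tau_i'/\tau_i$. Let $\tilde d(x)=d(x)$ for $x\ge0$ and $\tilde d(x)=d(0)q^x$ for $x\le0$. Put $W_n=q^n\sum_{x=0}^{a-1}\tilde d(x-n)$. The function $\tilde d$ is log-concave with ratios at most $q$, so
\[
W_0\le W_1\le W_2,\qquad W_0W_2\le W_1^2.
\]

In this subsection $U=U_d$, $U^*=U_d^*$ and $\tilde W=\gamma_iW_0+\theta_iW_1$. By \eqref{eq.shape}, we have $\gamma_if=d$ on $x\le0$, $\gamma_i'g=d$ on $x\ge-1$, and $\gamma_iW_f=\tilde W$. Hence $\varphi_g=\varphi_d$, $\bar\varphi_f=\bar\varphi_d$ and
\[
\varphi_d=1-\frac{W_0}{W_1},\qquad \varphi_f=1-\frac{\gamma_iW_0+\theta_iW_1}{\gamma_iW_1+\theta_iW_2},\qquad \gamma_i\varphi_d\le\varphi_f\le\varphi_d.
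\]
We shall use the quantities
\[
\xi=1-\frac{G_d}{G_f}=\frac{\theta_i(U+W_1)}{U+\tilde W},\qquad
v_*=\pi_d-\pi_f=\frac{\theta_i\varphi_d\pi_dW_1}{U+\tilde W},
\]
\[
v_0=\Pi_0(d)-\Pi_0(f)=\frac{\theta_i\varphi_d\Pi_0(d)W_1}{U+U^*+\tilde W}.
\]
Note that $\kappa_f=\theta(G_f+f(-b-1))/(G_f+U_f^*)$. By \eqref{eq.c} and the hypothesis $\theta\le\theta_i$, both $\xi c_f$ and $\kappa_fc_f$ are at most $\theta_iW_1/(U+U^*+\tilde W)$. So $\hat\ell=\pi_dc_f\varphi_d$ satisfies
\begin{equation}\label{eq.hat}
\hat\ell\ge\max(\ell_f,\ell_d),\qquad \max(\xi,\kappa_f)\,\hat\ell\le\min(v_*,v_0).
\end{equation}
The reflection of \eqref{eq.hat} uses $\theta\le\theta_i'$.

\medskip\noindent\emph{The vertical edge.}
The mass with label $0-$ is $\delta=\pi_f(c_f\varphi_f-\gamma_ic_d\varphi_d)\ge0$. By \eqref{eq.hat}, the mass with label $0+$ is
\[
v_0-\chi_f+\chi_d-\xi\ell_d\ge v_0-\kappa_f(\hat\ell-\ell_d)-\xi\ell_d\ge0.
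\]
The mass with label $1+$ is the decrease, from $d$ to $g$, of
\[
1-\Pi_0+\lambda=(1-\bar c)\big(1-\pi(1-\gamma c\varphi)\big).
\]
It is non-negative because $\bar c$ and $\pi$ do not decrease, $c$ does not increase, and $\varphi_g=\varphi_d$.

\medskip\noindent\emph{The cell in row $0$.}
Its incoming and outgoing masses, by label, are
\begin{align*}
I_{0+}&=\bar m_d+v_*+\chi_d-\xi\ell_d-\bar\ell_f,& O_{1-}&=m_d+\bar v_*+\bar\chi_d-\bar\xi\bar\ell_d-\ell_g,\\
I_{0-}&=m_f+\bar\chi_f-(1-\xi)\ell_d,& O_{1+}&=\bar m_g+\chi_g-(1-\bar\xi)\bar\ell_d,\\
I_{1+}&=\bar v_*+\bar m_g-\bar m_d+\lambda_d-\lambda_g,& O_{0-}&=v_*+m_f-m_d+\bar\lambda_d-\bar\lambda_f,
\end{align*}
where $\bar v_*=\pi_g-\pi_d$ and $\bar\xi=1-G_d/G_g$. All six are non-negative by what we have proved.

In a legal transport, the total mass that keeps its label must be $Z=O_{1+}+O_{0-}-I_{0+}$. Such a transport exists if
\[
0\le Z\le\min(I_{1+},O_{1+})+\min(I_{0-},O_{0-}).
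\]
Indeed, we keep a total mass $Z$ at the labels $1+$ and $0-$, send the rest of their inflow to $1-$, and supply the rest of their outflow from $0+$.

The upper bound consists of four inequalities. Two of them say that $I_{0+}\ge0$ and $O_{1-}\ge0$. The third is
\[
I_{0+}+I_{0-}-O_{0-}=m_d+\bar m_d-\lambda_d-\bar\lambda_d\ge0,
\]
which is clear. The fourth is
\[
I_{0+}+I_{1+}-O_{1+}=(v_*-\xi\ell_d-\bar\ell_f+\bar\ell_d)+(\bar v_*-\bar\xi\bar\ell_d-\ell_g+\ell_d)\ge0.
\]
Here $\bar\ell_f-\bar\ell_d=\bar\varphi_d(v_*-v_0)$, so the first bracket is at least $\min(v_*,v_0)-\xi\ell_d\ge0$. The second bracket is its reflection.

For the lower bound, $Z$ is the sum of $m_f-m_d+\xi\ell_d+\chi_g-\chi_d$ and its reflection. First,
\[
m_f-m_d+\xi\ell_d\ge\xi\ell_d-c_dv_*=\theta_i\pi_f\ell_d.
\]
Next, \eqref{eq.shape} shows that $G_f$ and $G_g$ are both at most $\tau_iU+G_d/\gamma_i'$. Since $\theta_i\pi_f=\tau_iU/G_f$, we obtain
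\[
c_g=\frac{W_d^*}{\gamma_i'G_g+W_d^*}\ge c_d\,\frac{G_d}{G_d+\gamma_i'\tau_iU}\ge c_d(1-\theta_i\pi_f).
\]
The other factors of $\chi=\kappa\pi c\varphi$ do not decrease from $d$ to $g$. So $\chi_d-\chi_g\le\theta_i\pi_f\chi_d\le\theta_i\pi_f\ell_d$. Hence $Z\ge0$, and Lemma~\ref{lem.product} is proved. \qed

\section{Part III: Proving Lemma~\ref{lem.domination}}

In this part $E$ denotes the extended family and $N$ its length. We order all marks, including $\star$, as they occur on the given proper path.

For old marks, parts (a) and (b) of Lemma~\ref{lem.canonical} remain true after convolution. In particular $\sigma_i\ge\theta_i$ and $\rho_i\ge\theta_i'$. Also $\sigma_\star,\rho_\star\ge\theta$. Reflection maps $(t,B)$ to $(r+k-1-t,B^c)$. It preserves proper paths, and exchanges $\sigma$ with $\rho$ and rising with falling. So each statement below may also be used in reflected form.

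\subsection{The parameters of the new chain}

\begin{lemma}\label{lem.envelope}
Let $(w_y)$ be the proper path. If step $y+1$ is ordinary, then $y$ is heavy for $\omega$. If it is the mark $i$, then the parameters of $\omega$ at $y$ satisfy $\theta_y^\omega\ge\sigma_i(w_y)$ and $\theta_y'^{\,\omega}\ge\rho_i(w_{y+1})$.
\end{lemma}

\begin{proof}
Put $u_x=u(w_x)$ and fix $1\le y\le N$. Let $\Lambda$ be the line through $(u(w_y-e_0),u_y)$ and $(u_y,u(w_y+e_0))$. Its slope is $q=E(w_y)/E(w_y-e_0)$.

By \eqref{eq.order}, each step $z\to z+e_i$ after $w_y$, ordinary or not, satisfies $P_i(z+e_0)\le qP_i(z)$. So for $x\ge y$ the point $(u_x,u(w_x+e_0))$ is on or below $\Lambda$, and hence so is $(u_x,u_{x+1})$. Each step before $w_y$ satisfies $P_i(z)\ge qP_i(z-e_0)$. So for $x<y$ the point $(u(w_{x+1}-e_0),u_{x+1})$ is on or below $\Lambda$, and hence so is $(u_x,u_{x+1})$.

The concave majorant $\psi$ for $\omega$ therefore lies on or below $\Lambda$. This gives
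\[
\psi(u_y)\le u(w_y+e_0),\qquad\psi^{-1}(u_y)\ge u(w_y-e_0).
\]
As index $0$ is always heavy, the first inequality proves the claims about ordinary steps and about $\theta_y^\omega$. The second, applied at $y+1$, gives $\theta_y'^{\,\omega}\ge\rho_i(w_{y+1}-e_0)\ge\rho_i(w_{y+1})$.
\end{proof}

This proves the first assertion of Lemma~\ref{lem.domination}.

\subsection{The interaction of two marks}

By \eqref{eq.order}, $\rho_s$ does not increase along ordinary steps. Along other marks we need a hypothesis.

\begin{lemma}\label{lem.two}
Let $s<i$ be marks, and let $w=(t,B)$ satisfy $s\in B$, $i\notin B$ and $1\le|w|<N$.
\begin{enumerate}
\item[(a)] We have $\rho_s(w+e_i)\le\rho_s(w)$ in each of the following cases: (i) $\star\in\{s,i\}$; (ii) $w+e_i$ is rising; (iii) $B$ contains all marks smaller than $s$ and no mark larger than $i$.
\item[(b)] Suppose that $B$ contains all marks smaller than $s$, and that $t\ge t_s-1$ if $s\ne\star$. Then $\rho_s(w)P_i(w)\le P_s(w-e_s+e_i)$.
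\end{enumerate}
\end{lemma}

\begin{proof}
Write $E=E^\circ*\Gamma$, where $E^\circ$ is the canonical family of $h$ and $\Gamma$ is $C^+$ or $T^{-1}C^-$. Both kernels are supported in $[-1,k]$, non-decreasing on $(-\infty,k-1]$ and non-increasing on $[0,\infty)$.

(a) Let $i=\star$. Then $\rho_s(w)$ is the average of the non-increasing function $\rho_s^\circ(x)$ with weights $E^\circ(x)\Gamma(t-x)$. Taking $\star$ increases these weights in the order $\preceq$.

Let $s=\star$. Then $\rho_s(w)$ is the average, with weights $\Gamma(x)E^\circ(t-x)$, of the function equal to $1$ at $x=-1$ and to $\theta$ for $x\ge0$. Taking $i$ increases these weights. So (i) follows from Lemma~\ref{lem.lr}(a).

Now let $s$ and $i$ be old. We have $\rho_s=\theta_s'+\Delta_s'/E$ and
\[
E(w+e_i)=\gamma_iE(w)+\theta_iE(w+e_0)+\Delta_i(w+e_0)-\Delta_i(w).
\]
By Lemma~\ref{lem.canonical}(b) and the inequality $\rho_s(w+e_0)\le\rho_s(w)$, it suffices to have $\Delta_i(w+e_0)\ge\Delta_i(w)$.

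In case (ii) this follows from $TE^+\preceq TD_i\preceq\Delta_i$. In case (iii) with $t\le t_i+k-1$, it follows from Lemma~\ref{lem.canonical}(c), since $\Gamma$ is non-decreasing up to $k-1$. In case (iii) with $t\ge t_i+k\ge t_s+k$, the same lemma gives $\Delta_s'(w+e_i)=0$, and the claim is immediate.

(b) By \eqref{eq.family}, the claim is equivalent to
\[
D_i(w-e_s)\ge(1-\rho_s(w))D_i(w).
\]
If $\star\in\{s,i\}$, the reflection of (i) gives $\sigma_i(w-e_s)\le\sigma_i(w)$. Hence
\[
D_i(w-e_s)\ge(1-\sigma_i(w))D_s(w-e_s)=(1-\rho_s(w))D_i(w).
\]
If both marks are old, then $D_i=\gamma_iE-\Delta_i$ and Lemma~\ref{lem.canonical}(b) give
\[
D_i(w-e_s)=\gamma_s'D_i(w)+\theta_s'D_i(w-e_0)+\gamma_i\big(\Delta_s'(w-e_0)-\Delta_s'(w)\big).
\]
The last bracket is non-negative by Lemma~\ref{lem.canonical}(c), since $\Gamma$ is non-increasing on $[0,\infty)$. Finally, $\gamma_s'\ge1-\rho_s(w)$.
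\end{proof}

\subsection{Deleting a mark}

Fix a unimodal $K$ with mode $x^*$. After subtracting $\epsilon|x-x^*|$, and letting $\epsilon\to0$ at the end, we may assume that $\nabla K(x)=K(x)-K(x-1)$ is positive for $x\le x^*$ and negative for $x>x^*$.

A \emph{configuration} is a path $(w_y)$ in which each mark $i$ that is used has a type, L or R, and a number $\eta_i\in[0,1]$. Let $\zeta_i\in\{0,1\}$ be independent with $\pr(\zeta_i=0)=\eta_i$, and put
\[
x_y=y-\sum_{\text{R-marks at steps}\,\le y}\zeta_i+\sum_{\text{L-marks at steps}\,>y}\zeta_i.
\]
The laws of the $x_y$ are log-concave and increase with $y$ in the order $\preceq$. The \emph{value} of the configuration is
\[
V=\E\Big[\sum_yE(w_y)K(x_y)-\sum_{\rm R}D_i(w_{y-1})K(x_{y-1})-\sum_{\rm L}D_i(w_{y-1})K(x_y)\Big],
\]
where in the last two sums $y$ is the step of the mark $i$. Reflection exchanges the two types.

The \emph{level} of an R-mark $i$ is $\rho_i$ at its exit. The level of an L-mark $i$ is $\sigma_i$ at its entry. A mark is \emph{tight} if $\eta_i$ equals its level. It is \emph{plain} if $\eta_i=1$, and \emph{noisy} otherwise. The \emph{slope} of a plain mark at step $y$ is $\E\nabla K(x_y)$. Changing a plain mark from L to R adds $D_i(w_{y-1})$ times its slope to $V$. An ordinary step may be regarded as a tight plain mark of either type.

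Suppose that an R-mark $s$ with exit $w$ is followed immediately by a step $i$. Let $V^{\rm ex}$ be the value after the two are exchanged. Let $x$ be the position of $w$ with $\zeta_s,\zeta_i$ omitted. Only the coefficients of $K$ at $x-1$, $x$ and $x+1$ change, and their sum is preserved. Comparing them gives the following two identities. If $i$ has type L, then
\begin{equation}\label{eq.RL}
\begin{split}
V-V^{\rm ex}={}&\eta_i\big(\eta_s-\rho_s(w)\big)E(w)\,\E\nabla K(x)\\
&-\eta_s\big(\eta_i-\sigma_i(w)\big)E(w)\,\E\nabla K(x+1).
\end{split}
\end{equation}
If $i$ is plain of type R, then
\begin{equation}\label{eq.RP}
V-V^{\rm ex}=\big(\eta_sP_i(w)-P_s(w-e_s+e_i)\big)\,\E\nabla K(x).
\end{equation}

To \emph{delete a mark to the right} is to move it by exchanges to step $N+1$, where it has no effect on $V$, and then to replace it by an ordinary step. The states after it lose that mark. Deletion to the left is the reflected operation, in which the states before it gain the mark. In both cases the other marks keep their order and their values of $t$.

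\begin{lemma}\label{lem.noisy}
Let $s$ be an R-mark at step $p$. Suppose that every later mark is either a tight L-mark or a plain R-mark of non-negative slope, and that $\rho_s(w_p)\ge\dots\ge\rho_s(w_N)$. If $\eta_s\ge\rho_s(w_p)$ and $V$ is non-increasing in $\eta_s$, then deleting $s$ to the right does not decrease the value.
\end{lemma}

\begin{proof}
Let $V^{\rm del}$ be the value after the deletion. For $y>p$, let $A_y$ be $\E\nabla K(x_y)$ computed with $\zeta_s=1$. By \eqref{eq.RL} and \eqref{eq.RP}, as a function of $\eta=\eta_s$,
\begin{equation}\label{eq.sum}
V(\eta)=V^{\rm del}+\sum_{y=p+1}^{N+1}b_y(\eta)A_y.
\end{equation}
If step $y$ is an L-mark or an ordinary step $i$, then $b_y(\eta)=\eta_i(\eta-\rho_s(w_{y-1}))E(w_{y-1})$. If it is a plain R-mark $i$, then $b_y(\eta)=\eta P_i(w_{y-1})-P_s(w_y-e_s)$.

By Lemma~\ref{lem.lr}(b), the indices with $A_y\ge0$ form an initial interval, and this interval contains the steps of all the plain R-marks. Let $y^*$ be the largest such index not exceeding $N$, or $y^*=p$ if there is none. Put $\eta^*=\rho_s(w_{y^*})$.

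For L-marks and ordinary steps, $b_y(\eta^*)A_y\le0$ by the monotonicity of $\rho_s$. For a plain R-mark $i$ at step $y\le y^*$,
\[
\eta^*P_i(w_{y-1})\le\rho_s(w_y-e_0)E(w_y-e_0)=P_s(w_y-e_s),
\]
so its term is non-positive too. Thus $V(\eta_s)\le V(\eta^*)\le V^{\rm del}$.
\end{proof}

\begin{lemma}\label{lem.plain}
Let $j$ be a plain R-mark of non-negative slope. Suppose that each earlier mark $s$ is a tight R-mark with $s<j$, whose exit satisfies the hypothesis of Lemma~\ref{lem.two}(b). Then deleting $j$ to the left does not decrease the value.
\end{lemma}

\begin{proof}
Apply \eqref{eq.RP} to each exchange. The expectation is non-negative by Lemma~\ref{lem.lr}(b). Its coefficient is non-positive, by \eqref{eq.family} for an ordinary step and by Lemma~\ref{lem.two}(b) for a mark.
\end{proof}

\subsection{Proof of Lemma~\ref{lem.domination}}

Call a configuration \emph{admissible} if the marks it uses occur in increasing order, at the same values of $t$ as on the proper path, and each such mark $i$ satisfies the following.
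\begin{enumerate}
\item[(A1)] $\eta_i$ is at least the level of $i$.
\item[(A2)] If $i$ is a noisy R-mark, its entry contains all smaller marks. If $i$ is a noisy L-mark, its entry contains no larger mark.
\item[(A3)] If the entry of $i$ contains a larger mark, its exit is rising. If the entry omits a smaller mark, the entry is falling.
\end{enumerate}

Let $H$ be a model of the canonical family of $\omega$, and express $\langle H,K\rangle$ by \eqref{eq.noise}. On the proper path, give type L to the marks that correspond to indices in $B$, and type R to all the others. Take $\eta_i$ to be the corresponding parameter of $\omega$, which is $1$ at a heavy index. By Lemma~\ref{lem.envelope}, each $\eta_i$ is at least its level.

The right side of \eqref{eq.noise} is affine in each $\eta_i$. So, without decreasing it, we can make each L-mark tight or plain. We then give the plain ones type R. For a tight L-mark $i$ at step $y+1$,
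\[
\E\big[E(w_y)K(x_y)-D_i(w_y)K(x_{y+1})\big]=\omega_y\,\E K(x_{y+1}-1).
\]
Hence the right side of \eqref{eq.noise} is now the value of this configuration, which is admissible.

A configuration without marks has value $\langle H',K\rangle$ for a model $H'$ of the extended family. It therefore suffices to show that the largest admissible value is attained without marks.

Among admissible configurations of largest value, choose one with the fewest marks, and subject to that, with the fewest noisy marks. Suppose that it has a mark. If $i$ is noisy, then $V$ is strictly decreasing in $\eta_i$, since otherwise we could set $\eta_i=1$. So every noisy mark is tight. We may assume that a plain mark has type R exactly when its slope is non-negative. By Lemma~\ref{lem.lr}(b), no plain L-mark then precedes a plain R-mark.

By (A2), (A3) and Lemma~\ref{lem.two}(a), $\rho_s$ is non-increasing along the path after any noisy R-mark $s$. The reflected statement holds for noisy L-marks.

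Call noisy R-marks and plain L-marks \emph{rightward}, and the other marks \emph{leftward}. Let $s$ be the last rightward mark and $j$ the first leftward mark. By Lemma~\ref{lem.noisy} or the reflection of Lemma~\ref{lem.plain}, deleting $s$ to the right does not decrease the value. By symmetry, neither does deleting $j$ to the left.

The deletion of $s$ gives an admissible configuration provided that
\begin{equation}\label{eq.safeR}
w-e_s\text{ is falling for the entry }w\text{ of each mark after }s.
\end{equation}
Indeed, (A1) follows from the reflection of Lemma~\ref{lem.two}(a)(ii). Condition (A2) holds because no noisy R-mark follows $s$. Condition (A3) holds by \eqref{eq.safeR}, and because being rising passes to smaller states. Likewise, the deletion of $j$ is admissible provided that
\begin{equation}\label{eq.safeL}
w+e_j\text{ is rising for the exit }w\text{ of each mark before }j.
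\end{equation}
Either condition contradicts our choice of configuration. If one of $s,j$ does not exist, the condition for the other is vacuous. So both exist, and there are three cases.

\medskip\noindent\emph{Case 1: $j$ precedes $s$.}
If the exit of $j$ is rising, then \eqref{eq.safeL} holds. Otherwise it is falling, hence so is the entry of $s$, and \eqref{eq.safeR} holds.

\medskip\noindent\emph{Case 2: $s$ precedes $j$, with at least one step between them.}
All steps between them are ordinary. Let $w$ be the exit of $s$. If $w$ is not falling, then \eqref{eq.safeL} holds by \eqref{eq.rising}. If $w$ is falling, then so is $w+e_0-e_s\ge w$, and \eqref{eq.safeR} holds.

\medskip\noindent\emph{Case 3: $s$ and $j$ are steps $p$ and $p+1$.}
We may assume that $w_{p-1}$ is not falling and $w_{p+1}$ is not rising, since otherwise \eqref{eq.safeR} or \eqref{eq.safeL} holds. By \eqref{eq.rising}, condition \eqref{eq.safeR} then holds for the marks after $j$, and \eqref{eq.safeL} holds for the marks before $s$. So deleting both $s$ and $j$ gives an admissible configuration. We show that its value is at least $V$.

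The two marks cannot both be plain. By symmetry, assume that $s$ is noisy. Delete it first, and let $V'\ge V$ be the resulting value.

If $j$ is plain, its slope is now $A_{p+1}\ge0$, and all earlier marks are noisy R-marks. So Lemma~\ref{lem.plain} applies.

If $j$ is noisy, then the reflection of Lemma~\ref{lem.noisy} applies once we know that $V'$ is non-increasing in $\eta_j$. The reflection of \eqref{eq.sum} gives
\[
\frac{\partial V}{\partial\eta_j}=-\sum_{y=0}^{p}\bar b_y\bar A_y,\qquad
\frac{\partial V'}{\partial\eta_j}=-\sum_{y=0}^{p-1}\bar b_y\bar A_y,
\]
with the same terms in both sums. Here $\bar b_y\ge0$, and $\bar A_y$ is $\E\nabla K(x_{y-1}+1)$ computed with $\zeta_j=1$. The first derivative is negative. If $\bar A_p<0$, then the second is at most the first. If $\bar A_p\ge0$, then all $\bar A_y\ge0$ by Lemma~\ref{lem.lr}(b). In both cases $\partial V'/\partial\eta_j\le0$, as needed.

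\medskip
Each case produces an admissible configuration of largest value with fewer marks, a contradiction. This proves Lemma~\ref{lem.domination}. \qed

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem.lr}]
These facts are classical; see \cite{karlin}. The inequalities defining $\preceq$ are bilinear, which gives the claim about linear combinations.

For transitivity, let $f\preceq g\preceq h$ with $g\ne0$, and let $x<y$. We may assume that $f(y)h(x)>0$. A positive value of $g$ to the left of $y$ forces $g(y)>0$, and one to the right of $x$ forces $g(x)>0$. So both are positive, and we can multiply the two defining inequalities and cancel $g(x)g(y)$.

If $C$ is log-concave, all $2\times2$ minors of the matrix $(C(x-y))$ are non-negative. By the Cauchy--Binet formula, convolution with $C$ preserves $\preceq$, and hence log-concavity. It preserves unimodality by Keilson and Gerber~\cite[Theorem~3]{KG}. It preserves domination because $\langle f*C,K\rangle=\langle f,K*C(-\,\cdot)\rangle$.

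For (a), note that
\[
\langle g,\phi\rangle-\langle f,\phi\rangle=\sum_{x<y}\big(f(x)g(y)-f(y)g(x)\big)\big(\phi(y)-\phi(x)\big)\ge0.
\]
Part (b) follows from $\langle f,\phi_+\rangle\langle g,\phi_-\rangle\ge\langle f,\phi_-\rangle\langle g,\phi_+\rangle$, where $\phi_\pm$ are the positive and negative parts of $\phi$, together with the fact that $\phi$ has no zeros.
\end{proof}

\end{document}
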